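\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\renewcommand\SS{\mathbb{S}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\pd{\partial}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\ini{in}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Zero sets of eigenfunctions of the Dirac operator]{A characterization of the zero sets of eigenfunctions of the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which subsets of the round sphere $\SS^n$, $n\geq3$, are zero sets of eigenfunctions of the Dirac operator: they are the antipodally symmetric real algebraic sets of codimension at least 2. Each such set, however singular or knotted, is the entire zero set of an eigenfunction at every sufficiently high energy. The same sets are the singular nodal sets of spherical harmonics. We also solve the local problem for an arbitrary real analytic metric: every analytic germ of codimension at least 2 is the zero set of a local eigenspinor, and the critical set of a harmonic function. Finally, we realize fixed submanifolds of $\SS^n$, with no rescaling, as structurally stable nodal sets of the spinor components at all high energies.
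\end{abstract}
\maketitle

\section{Introduction}

An elliptic equation restricts the sets on which its solutions can vanish, and a basic problem is to find all the restrictions. For nodal hypersurfaces of Laplace eigenfunctions they are severe and poorly understood. Nodal lines on a surface must meet at equal angles, and it is a delicate matter to decide whether a given hypersurface of a torus or a sphere can lie in nodal sets at arbitrarily high energies (see J. Bourgain and Z. Rudnick \cite{BR}).

For the Dirac operator $D$, the fundamental restriction was found by C. B\"ar \cite{BAR2,BAR3}: the zero set of a nontrivial solution of $D\psi=\lambda\psi$ on a connected $n$-manifold has Hausdorff dimension at most $n-2$. The same bound holds for the \emph{singular set} $\{u=0,\ du=0\}$ of a Laplace eigenfunction, by a theorem of R. Hardt and L. Simon \cite{HS}. When the metric is real analytic, these sets are also analytic. The purpose of this paper is to find out whether there are any further restrictions.

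The realization problem for Dirac eigenfunctions was raised by F. Torres de Lizaur \cite{TL}, as an analog of the second Cousin problem in complex analysis. The spinor bundle has complex rank $r(n)=2^{\lfloor n/2\rfloor}$, so a spinor can never vanish transversally; in fact, eigenspinors of nonzero eigenvalue have no zeros for generic metrics in dimensions 2 and 3 \cite{HER}. For this reason \cite{TL} deals with the components $\psi_a$ of the spinor. It is shown there that, on $\SS^n$, any disjoint submanifolds $\Sigma_a$ of codimension 2 with trivial normal bundle appear in the nodal sets of the $\psi_a$ at eigenvalue $\frac n2+k$, after a diffeomorphism that shrinks them to size $k^{-1}$. There is a parallel theorem for the Laplacian \cite{EPT}. Both rest on the approximation method of A. Enciso and D. Peralta-Salas \cite{EP}, which only detects structures that survive small perturbations. The zero set of the spinor itself is not one of them.

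Our main result is a complete description of that set. Call $Z\subset\SS^n$ \emph{algebraic} if it is cut out by real polynomials on $\RR^{n+1}$, and \emph{symmetric} if $Z=-Z$. The \emph{complexification} of such a set is the Zariski closure of its image in $\CC\PP^n$.

\begin{theorem}\label{T.main}
For $n\geq3$ and $Z\subset\SS^n$, the following are equivalent:
\begin{enumerate}
\item[(i)] $Z$ is the zero set of an eigenfunction of the Dirac operator;
\item[(ii)] $Z$ is the singular set of a nonzero real spherical harmonic;
\item[(iii)] $Z$ is symmetric, algebraic, and of dimension at most $n-2$.
\end{enumerate}
In this case there is $k_0$ such that, for every $k\geq k_0$, \textup{(i)} holds with each of the eigenvalues $\pm(\frac n2+k)$ and \textup{(ii)} holds with degree $k$. If the complexification of $Z$ is defined by equations of degree at most $d$, one can take $k_0=(2d)^{C_n}$, with $C_n$ depending only on $n$.
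\end{theorem}

No diffeomorphism is involved, and there are no zeros outside $Z$. The set may have components of different dimensions and arbitrary algebraic singularities. Let us point out that a dimension count easily gives eigenfunctions whose zero set \emph{contains} $Z$. The content of the theorem is that vanishing on $Z$ forces no other zero.

Locally, this flexibility does not depend on the metric at all:

\begin{theorem}\label{T.local}
Let $x_0$ be a point of a real analytic Riemannian manifold of dimension $n\geq3$, let $\lambda\in\RR$, and let $Z$ be the germ at $x_0$ of a set containing $x_0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $Z$ is the zero set of a nonzero germ of a solution of $D\psi=\lambda\psi$;
\item[(ii)] $Z$ is the singular set of a nonzero germ of a real solution of $\Delta u+\lambda u=0$;
\item[(iii)] $Z$ is real analytic, of dimension at most $n-2$.
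\end{enumerate}
\end{theorem}

Thus, in the analytic category, the theorems of B\"ar and of Hardt and Simon have exact converses. Since an analytic function is locally constant on its critical set, the case $\lambda=0$ also characterizes the germs of critical sets of harmonic functions.

The method applies to the question of \cite{TL} as well. Write $\psi=\sum_a\psi_a\chi_a$, where $\{\chi_a\}$ is any orthonormal basis of Killing spinors on $\SS^n$ with Killing number $-\frac12$, and let $\iota$ be the antipodal map. At eigenvalue $\frac n2+k$ one has $\iota^*\psi_a=(-1)^k\psi_a$. So if $\psi_a$ vanishes transversally on a symmetric submanifold, then $d\psi_a$ is a trivialization of its normal bundle with parity $(-1)^k$. For algebraic submanifolds in general position, this is the only obstruction.

\begin{theorem}\label{T.comp}
Let $\Sigma_1,\dots,\Sigma_{r(n)}\subset\SS^n$, $n\geq 3$, be pairwise disjoint, symmetric, nonsingular algebraic sets of dimension $n-2$. Let $\Sigma$ be their union, and assume:
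\begin{enumerate}
\item[$(*)$] for each $q\in\Sigma$, the complex projective plane spanned by $q$ and the normal space $N_q\Sigma$ meets the complexification of $\Sigma$ in a finite set.
\end{enumerate}
Suppose that there are $\epsilon=\pm1$ and trivializations $\omega_a:N\Sigma_a\to\CC$ with $\iota^*\omega_a=\epsilon\,\omega_a$. Then, for all large $k$ with $(-1)^k=\epsilon$, there is an eigenfunction of $D$ of eigenvalue $\frac n2+k$ such that each $\psi_a$ vanishes transversally on $\Sigma_a$. The same holds for the eigenvalue $-(\frac n2+k-1)$.
\end{theorem}

\begin{corollary}\label{C.smooth}
Let $\Sigma_1,\dots,\Sigma_{r(n)}$ be pairwise disjoint, closed, orientable smooth submanifolds of codimension 2 in $\SS^n$, whose union $\Sigma$ is disjoint from $-\Sigma$. For any $m\geq1$ there is a diffeomorphism $\Phi$, arbitrarily $C^m$-close to the identity, such that every eigenspace of $D$ with large enough $|\lambda|$ contains:
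\begin{enumerate}
\item[(a)] a spinor whose zero set is exactly $\Phi(\Sigma)\cup-\Phi(\Sigma)$;
\item[(b)] a spinor such that each $\psi_a$ vanishes transversally on $\Phi(\Sigma_a)$.
\end{enumerate}
\end{corollary}

Here $\Phi$ does not depend on the eigenvalue, so the structures found in \cite{TL} need not be confined to small scales.

The idea behind the three theorems is the following. The function $e^{x\cdot\zeta}$ is harmonic when $\zeta$ is a complex null vector, and it stays harmonic if we differentiate it in $\zeta$ along the null cone. We look for a differential operator $P$ in $\zeta$ such that $Pe^{x\cdot\zeta}$ vanishes for all $x$ in the complexification $V$ of $Z$. The principal symbol of $P$ is a function on the space of lines, and it must vanish on the lines that meet $V$. Because $V$ has codimension at least 2, there are nonzero functions with this property, such as the Chow form. A finiteness argument shows that a power of such a function can be corrected, by lower order terms, into an operator that solves the problem exactly. The symbol then tells us where the solution does not vanish: it suffices to find, through each real point outside $Z$, a null geodesic that misses $V$.

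The correction step is the Artin--Rees argument used to define the characteristic variety of a $D$-module (see e.g.\ \cite{HTT}). For a general analytic metric we carry it out with the analytic symbols of L. Boutet de Monvel and P. Kr\'ee \cite{BK,SJ}, and we sum the resulting series as progressing waves, in the manner of J. Hadamard and Y. Hamada \cite{HAM}. Resultants also appear, for the opposite purpose, in B\"ar's proof of the dimension bound.

In Section~\ref{S.main} we deduce Theorem~\ref{T.main} from a separation theorem for harmonic polynomials, which is proved in Section~\ref{S.sep}. Section~\ref{S.local} contains the proof of Theorem~\ref{T.local}, except for a division theorem that is established in Section~\ref{S.div}. Theorem~\ref{T.comp} and Corollary~\ref{C.smooth} are proved in Section~\ref{S.comp}. The last section treats euclidean space.

\section{Proof of the main theorem}\label{S.main}

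We begin with the relation between eigenspinors and spherical harmonics; see \cite{BAR1} or \cite[Section 3]{TL}. Denote Clifford multiplication by $\cl$, and let $\Delta$ be the nonpositive Laplacian. The spinor bundle of $\SS^n$ has an orthonormal frame $\{\chi_a\}$ of solutions of $\nabla_v\chi=-\frac12\cl(v)\chi$. For any such $\chi$ and any function $Y$,
\[
D(Y\chi)=\cl(\nabla Y)\chi+\tfrac n2Y\chi,\qquad
\big(D-\tfrac12\big)^2(Y\chi)=\big(-\Delta Y+\tfrac{(n-1)^2}4Y\big)\chi .
\]
Set $\lambda_k^+=\frac n2+k$ and $\lambda_k^-=-(\frac n2+k-1)$, so that $\lambda_k^\pm-\frac12=\pm(k+\frac{n-1}2)$. By the second formula, every eigenvalue of $D$ is of the form $\lambda_k^\pm$, and the components of a corresponding eigenspinor are spherical harmonics of degree $k$. Conversely, if $Y$ is a spherical harmonic of degree $k\geq1$, then
\begin{equation}\label{E.psi}
\psi^\pm:=(D-\lambda_k^\mp)(Y\chi)=\cl(\nabla Y)\chi+\kappa^\pm(k)\,Y\chi
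\end{equation}
satisfies $D\psi^\pm=\lambda_k^\pm\psi^\pm$. Here $\kappa^+(k)=k+n-1$ and $\kappa^-(k)=-k$. If $Y$ is real and $|\chi|=1$, the skew-adjointness of Clifford multiplication gives
\begin{equation}\label{E.norm}
|\psi^\pm|^2=|\nabla Y|^2+\kappa^\pm(k)^2\,Y^2 .
\end{equation}

Let now $Z$ be symmetric and algebraic, with complexification $V$. It can be defined by one even polynomial, which we can make homogeneous using powers of $|x|^2$. Hence the real points of $V$ are exactly the points of $Z/\pm1$. Moreover $\dim_\CC V=\dim Z$, and each irreducible component of $V$ contains a real point, since otherwise it could be removed from the Zariski closure.

The following separation theorem is the key to the proof.

\begin{theorem}\label{T.sep}
Let $Z\subset\SS^n$ be symmetric and algebraic, with $\dim Z\leq n-2$. Let $J\subset\CC[x_1,\dots,x_{n+1}]$ be a homogeneous ideal, generated in degrees at most $d$, $d\geq2$, whose zero set in $\CC\PP^n$ is $V$. For every $k\geq d^{C_n}$ and every $p\in\SS^n\setminus Z$, the gradients at $p$ of the homogeneous harmonic polynomials of degree $k$ in $J$ span $\CC^{n+1}$.
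\end{theorem}

We combine it with a standard general position argument.

\begin{lemma}\label{L.gen}
Let $X$ be an $n$-manifold, $\cH$ a real Fr\'echet space, and $u\mapsto F_u$ a continuous linear map from $\cH$ to $C^\infty(X,\RR^m)$, with $m>n$. If $u\mapsto F_u(p)$ is onto for each $p\in X$, then some $F_u$ has no zeros.
\end{lemma}

\begin{proof}
Given a compact set $K\subset X$, choose a finite dimensional subspace $W\subset\cH$ on which evaluation is onto at all points of a neighborhood $X'$ of $K$. For any $u$, the set $\{(p,w)\in X'\times W:F_{u+w}(p)=0\}$ is a manifold of dimension less than $\dim W$, so its projection to $W$ has measure zero. The open set of those $u$ for which $F_u$ has no zeros in $K$ is therefore dense, and Baire's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
A set as in (i) is the common zero set of spherical harmonics, so it is symmetric and algebraic. Its dimension is at most $n-2$ by \cite{BAR2}. Thus (i) implies (iii). By \eqref{E.norm}, a singular set in degree $k\geq1$ is the zero set of eigenspinors with eigenvalues $\lambda_k^\pm$. In degree $0$ the singular set is empty, as is the zero set of $\chi$. Thus (ii) implies (i).

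Assume (iii). As $V$ is invariant under conjugation, its equations can be taken real. Let $J$ be the square of the ideal they generate, and let $\cH$ be the space of real homogeneous harmonic polynomials of degree $k\geq(2d)^{C_n}$ in $J$. Their gradients vanish on $Z$. Since $J$ is stable under conjugation, Theorem~\ref{T.sep} shows that $u\mapsto\nabla u(p)$ maps $\cH$ onto $\RR^{n+1}$ for each $p\in\SS^n\setminus Z$. By Lemma~\ref{L.gen}, there is $u\in\cH$ whose gradient has no zeros in $\SS^n\setminus Z$. By Euler's identity $x\cdot\nabla u=ku$, the singular set of $Y=u|_{\SS^n}$ is $\{\nabla u=0\}\cap\SS^n=Z$. This proves (ii) for all $k\geq k_0$, and the corresponding statement for (i) follows from \eqref{E.norm}.
\end{proof}

\section{Quantizing the Chow form: proof of Theorem~\ref{T.sep}}\label{S.sep}

All our exact solutions will come from the next lemma.

\begin{lemma}\label{L.AR}
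Let $A$ be a left Noetherian ring, $h\in A$ a central element, and $M$ a finitely generated left $A$-module. Suppose that $C\in A$ satisfies $CM\subset hM$. Then for each $e\in M$ there are $m\geq1$ and $Q\in A$ such that $(C^m+hQ)e=0$.
\end{lemma}

\begin{proof}
The submodules $M_j=\{v\in M:h^jv\in Ae\}$ increase with $j$, so $M_m=M_{m-1}$ for some $m\geq1$. Write $C^me=h^mv$. Then $v\in M_m=M_{m-1}$, that is, $h^{m-1}v=-Qe$ for some $Q\in A$. Now multiply by $h$.
\end{proof}

Let $x$ and $\zeta$ be variables in $\CC^{n+1}$, with the bilinear product $x\cdot\zeta$, and let $h$ be one more variable. Consider the algebra $A$ with generators $h$, $\zeta_i$ and $L_{ij}=-L_{ji}$, subject to the commutation relations of the operators
\[
L_{ij}=h(\zeta_i\pd_{\zeta_j}-\zeta_j\pd_{\zeta_i}).
\]
This is the enveloping algebra of the Lie algebra of euclidean motions, with all brackets multiplied by the central element $h$. In particular, the ordered monomials in the generators form a basis. We let $A$ act on $B:=\CC[x,\zeta,h]$ by
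\[
P\cdot b:=e^{-x\cdot\zeta/h}P\big(e^{x\cdot\zeta/h}b\big).
\]
Explicitly,
\begin{equation}\label{E.act}
L_{ij}\cdot b=\ell_{ij}\,b+h(\zeta_i\pd_{\zeta_j}-\zeta_j\pd_{\zeta_i})b,\qquad \ell_{ij}:=\zeta_ix_j-\zeta_jx_i .
\end{equation}
The action commutes with multiplication by polynomials in $x$. On $B/hB$, an element $P$ acts as multiplication by its \emph{symbol} $\sigma(P):=(P\cdot1)|_{h=0}$, and $\sigma$ is a ring homomorphism. We grade $A$ and $B$ by giving degree $1$ to $x_i$, $L_{ij}$, $h$ and degree $0$ to $\zeta_i$. The action respects this grading. Finally, $\zeta\cdot\zeta$ commutes with the $L_{ij}$, so
\begin{equation}\label{E.helm}
(h^2\Delta_x-\zeta\cdot\zeta)\big(e^{x\cdot\zeta/h}\,P\cdot1\big)=0\qquad\text{for all }P\in A.
\end{equation}

We need a localized version of this setting. Let $f(x)$ be a nonconstant polynomial, with top degree part $f_*$. Put $B_f:=B[1/f_*(\zeta)]$, and let $A_f$ be the algebra of operators on $B_f$ generated by $A$ and $1/f_*(\zeta)$. Filtering $A_f$ by the number of factors $L_{ij}$ gives a commutative, finitely generated graded algebra, so $A_f$ is Noetherian. Each element of $A_f$ has the form $f_*(\zeta)^{-j}P$ with $P\in A$, and the symbols of these elements form the ring $R_f:=\CC[\zeta,1/f_*(\zeta),\ell_{ij}]$.

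Given a second polynomial $g(x)$, define
\begin{equation}\label{E.chow}
c(x,\zeta):=\prod_{\tau:\,f(x+\tau\zeta)=0}g(x+\tau\zeta),
\end{equation}
the roots being counted with multiplicity.

\begin{lemma}\label{L.fin}
If an ideal $J\subset\CC[x]$ contains $f$ and $g$, then $B_f/JB_f$ is a finitely generated $A_f$-module, and $c\in R_f\cap JB_f$.
\end{lemma}

\begin{proof}
Let $\delta=\deg f$ and $w=\nabla f_*(\zeta)/(\delta f_*(\zeta))$, so that $w\cdot\zeta=1$. Put $t=w\cdot x$ and $y=x-t\zeta$. Then $y_j=\sum_iw_i\ell_{ij}\in R_f$, and $f_*(x)=f_*(y+t\zeta)$ is a polynomial in $t$ over $R_f$ with invertible leading coefficient $f_*(\zeta)$. Hence any element of $B_f$ that is homogeneous of degree $j$ in $x$ can be written as
\[
\sum_{l<\delta}r_l\,t^l+b\,f_*(x),
\]
with $r_l\in R_f[h]$ and $b\in B_f$ homogeneous in $x$ of degrees $j-l$ and $j-\delta$. By \eqref{E.act}, this agrees with an element of $\sum_lA_f\cdot t^l+fB_f$ up to terms of lower degree in $x$. By induction on $j$, the elements $1,t,\dots,t^{\delta-1}$ generate $B_f/JB_f$.

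The function $c$ is the determinant of multiplication by $g(x+\tau\zeta)$ on the free $B_f$-module $B_f[\tau]/(f(x+\tau\zeta))$. By the Cayley--Hamilton theorem it lies in the ideal generated by $f(x+\tau\zeta)$ and $g(x+\tau\zeta)$. Setting $\tau=0$ we get $c\in JB_f$. Lastly, $c$ does not change when a multiple of $\zeta$ is added to $x$, so $c(x,\zeta)=c(y,\zeta)\in R_f$.
\end{proof}

From now on $J$ is the ideal of Theorem~\ref{T.sep}. The operators we are looking for form the graded left ideal
\[
\mathfrak a:=\{P\in A:\ P\cdot1\in JB\}.
\]

\begin{proposition}\label{P.symbol}
If $p,\zeta\in\CC^{n+1}$ span a projective line that does not meet $V$, there is $P\in\mathfrak a$ with $\sigma(P)(p,\zeta)\neq0$.
\end{proposition}

\begin{proof}
Choose a nonconstant homogeneous $f\in J$ with $f(\zeta)\neq0$. Then choose $g\in J$ that does not vanish at any of the finitely many zeros of $f$ on $p+\CC\zeta$. Thus $c(p,\zeta)\neq0$. By Lemma~\ref{L.fin} there is $C\in A_f$ with symbol $c$, and $CM\subset hM$ for the finitely generated module $M=B_f/JB_f$. Lemma~\ref{L.AR} gives an operator with symbol $c^m$ that maps $1$ into $JB_f$. Since $JB_f\cap B=JB$, it remains to multiply this operator by a power of $f(\zeta)$.
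\end{proof}

As $A$ is Noetherian, $\mathfrak a$ is finitely generated, and this is what makes $k_0$ independent of $p$. The next proposition is only needed for the explicit value of $k_0$.

\begin{proposition}\label{P.deg}
The left ideal $\mathfrak a$ is generated by homogeneous elements of degree less than $d^{C_n}$.
\end{proposition}

\begin{proof}
Adjoin the $x_i$ to $A$ as central variables. Let $\mathfrak b\subset A[x]$ be the left ideal generated by the $L_{ij}-\ell_{ij}$ and the generators of $J$. By induction on the degree in the $L_{ij}$, each $P\in A[x]$ is congruent to an element of $B$ modulo left multiples of the $L_{ij}-\ell_{ij}$. These annihilate $1$, so that element is $P\cdot1$. Therefore $\mathfrak b=\{P:P\cdot1\in JB\}$ and $\mathfrak a=\mathfrak b\cap A$.

Order the monomials of $A[x]$ by their degree in $x$, then by their degree in the $L_{ij}$, and then lexicographically. The commutator of two generators has total degree at most 2 and is smaller than their product. This means that $A[x]$ is a quadric algebra of solvable type. By the main theorem of \cite{AL}, in such an algebra with $N$ generators, a left ideal generated in total degree at most $d$ has a Gr\"obner basis of total degree at most $2(d^2/2+d)^{2^{N-1}}$. For our ordering, the elements of this basis that do not involve $x$ generate $\mathfrak b\cap A$. We take their homogeneous components.
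\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.sep}]
Fix $p\in\SS^n\setminus Z$ and consider the quadric
\[
Q_p=\{[\zeta]\in\CC\PP^n:\ \zeta\cdot\zeta=0,\ p\cdot\zeta=0\},
\]
which has dimension $n-2$. The lines joining $[p]$ to $Q_p$ lie in the hypersurface $\{x\cdot x=(x\cdot p)^2\}$, whose only real point is $[p]$. Each component of $V$ has a real point other than $[p]$, so $V$ meets this hypersurface in dimension at most $n-3$. Projecting from $[p]$, we see that the line through $[p]$ and $[\zeta]$ misses $V$ for a dense set of points $[\zeta]\in Q_p$. The corresponding vectors $\zeta$ span $p^\perp$.

Fix one of them. By Propositions~\ref{P.symbol} and~\ref{P.deg}, there is a homogeneous $P\in\mathfrak a$ of degree less than $d^{C_n}$ with $\sigma(P)(p,\zeta)\neq0$. Some $\ell_{ij}(p,\zeta)$ is nonzero. Multiplying $P$ on the left by a power of this $L_{ij}$, we can arrange that its degree $\mu$ is either of the numbers $k-1$ and $k$. Write $P\cdot1=\sum_jh^jb_j(x,\zeta)$. Each $b_j(\cdot,\zeta)$ belongs to $J$ and is homogeneous of degree $\mu-j$, and $b_0(p,\zeta)\neq0$.

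By \eqref{E.helm} with $h=1$, the function $e^{x\cdot\zeta}\sum_jb_j$ is harmonic. So is its Taylor component of degree $k$,
\[
u(x)=\sum_jb_j(x,\zeta)\,\frac{(x\cdot\zeta)^{k-\mu+j}}{(k-\mu+j)!},
\]
which lies in $J$. Recall that $p\cdot\zeta=0$. For $\mu=k-1$ we find $\nabla u(p)=b_0(p,\zeta)\,\zeta$, so these gradients span $p^\perp$ as $\zeta$ varies. For $\mu=k$ we find $p\cdot\nabla u(p)=ku(p)=kb_0(p,\zeta)\neq0$, which supplies the remaining direction.
\end{proof}

\section{Arbitrary analytic metrics: proof of Theorem~\ref{T.local}}\label{S.local}

Solutions of the equations in Theorem~\ref{T.local} are analytic, so (i) and (ii) imply (iii) by the dimension bounds of \cite{BAR2,HS}. For the converse we work in analytic coordinates centered at $x_0$, and prove the following analog of Theorem~\ref{T.sep}.

\begin{proposition}\label{P.local}
Let $\cL=g^{ij}\pd_i\pd_j+\beta^i\pd_i+\beta^0$ act on $\CC^r$-valued functions near $0\in\RR^n$, $n\geq3$, where $g$ is an analytic Riemannian metric and the $\beta^i$ are analytic matrices. Let $Z\ni0$ be a real analytic germ with $\dim Z\leq n-2$. There is a ball $\Omega$ centered at $0$ such that the solutions of $\cL u=0$ in $\Omega$ with $u=du=0$ on $Z$ realize every 1-jet at every point of $\Omega\setminus Z$.
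\end{proposition}

This implies the theorem. For (ii), take $\cL=\Delta+\lambda$, pass to real parts, and apply Lemma~\ref{L.gen} to $F_u=(u,du)$ on $\Omega\setminus Z$. For (i), take $\cL=\lambda^2-D^2$ in an analytic trivialization. Then $F_u=(D+\lambda)u$ solves the Dirac equation, vanishes on $Z$, and can take any value at a given point outside $Z$. Since $2r(n)>n$, Lemma~\ref{L.gen} applies again.

To prove the proposition we need a substitute for the algebra $A$. For a set of variables $z$, let $\cS(z)$ be the space of formal series
\[
F=\sum_{\alpha,j}F_{\alpha,j}\,z^\alpha h^j,\qquad |F_{\alpha,j}|\leq C^{1+|\alpha|+j}\,j!\quad\text{for some }C.
\]
Equivalently, $F=\sum_jh^jF_j(z)$, where the $F_j$ are holomorphic and satisfy $|F_j|\leq C^{j+1}j!$ on a common neighborhood of $0$. Suppose that $z=(\theta,\eta,x)$ or $z=(\theta,\eta)$, with $\theta,\eta\in\CC^{n-1}$. Regarding $\eta$ as $h\pd_\theta$ leads to the associative product of formal series
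\[
F\#G:=\sum_\gamma\frac{h^{|\gamma|}}{\gamma!}\,\pd_\eta^\gamma F\,\pd_\theta^\gamma G ,
\]
for which $h$ and $x$ are central. Assign to the variables $z_i$ positive weights $w_i$, linearly independent over $\QQ$, and order the monomials $z^\alpha h^j$ lexicographically by $(j,w\cdot\alpha)$. Let $\ini G$ be the smallest monomial occurring in $G\neq0$.

\begin{proposition}\label{P.div}
$(\cS(z),\#)$ is a left Noetherian ring. Given nonzero elements $G_1,\dots,G_s$ of $\cS(z)$, every $F\in\cS(z)$ can be written as $F=\sum_iQ_i\#G_i+R$, where $Q_i,R\in\cS(z)$ and no monomial of $R$ is divisible by any $\ini G_i$.
\end{proposition}

We postpone its proof to Section~\ref{S.div}.

\begin{proof}[Proof of Proposition~\ref{P.local}]
We extend all the data holomorphically to a neighborhood of $0$ in $\CC^n$. Null vectors and geodesics refer to the complex bilinear extension of $g$.

\smallskip\noindent\emph{Step 1: equations for $Z$.}
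The ideal of holomorphic germs vanishing on $Z$ has generators $g_1,\dots,g_s$ that are real on $\RR^n$, and its zero set has complex dimension $\dim Z\leq n-2$ \cite[Chapter V]{NA}. The tangent cone of this zero set has the same dimension, so it does not contain the null cone. Hence the ideal has an element whose lowest homogeneous part does not vanish at some null vector $v$. Let $f_1$ be the square of this element, and $d$ the order of $f_1$ at $0$.

No irreducible factor of $f_1$ divides all the $g_i$. So $f_2=\sum_ic_ig_i^2$ is coprime to $f_1$ for generic constants $c_i>0$. The complex germ $V=\{f_1=f_2=0\}$ then has dimension $n-2$ and satisfies $V\cap\RR^n=Z$. Both $f_1$ and $f_2$ vanish on $Z$ together with their differentials.

\smallskip\noindent\emph{Step 2: phase and amplitude.}
Let $\xi(\theta)$, $\theta\in\CC^{n-1}$, be a local parametrization of the cone of null covectors at $0$, with $\xi(0)$ dual to $v$. Solve the eikonal equation
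\[
g^{ij}\pd_i\varphi\,\pd_j\varphi=0,\qquad d_x\varphi(0,\theta)=\xi(\theta),
\]
with $\varphi=\xi(\theta)\cdot x$ on a hyperplane transverse to $v$. This problem is noncharacteristic, so $\varphi(x,\theta)$ is holomorphic near $0$. The linear forms $y_i=\pd_{\theta_i}\xi(0)\cdot x$ are a basis of the annihilator of $v$. Complete them to linear coordinates $x=(y,t)$, so that the $t$-axis is $\CC v$. Then
\begin{equation}\label{E.phase}
\pd_\theta\varphi=y+O(|x|^2+|x||\theta|),
\end{equation}
and $(t,\pd_\theta\varphi,\theta)$ are local coordinates in the space of pairs $(x,\theta)$. Differentiating the eikonal equation shows that $\pd_\theta\varphi$ is constant along $\nabla\varphi$. Thus $\nabla\varphi$ is a nonzero multiple of $\pd_t$ in these coordinates, and the curves
\[
\gamma_{\theta,\eta}:=\{x:\ \pd_\theta\varphi(x,\theta)=\eta\}
\]
are null geodesics.

We have $e^{-\varphi/h}\cL e^{\varphi/h}=h^{-1}T+\cL$, where $T$ is the vector field $2\nabla\varphi$ plus a matrix function. We claim that there is a matrix $a=\sum_jh^ja_j$ with entries in $\cS(\theta,x)$ such that
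\begin{equation}\label{E.transport}
(T+h\cL)a=0,\qquad a_0(0,0)=\mathrm{Id}.
\end{equation}
For $\hat a=\sum_ja_js^{j+1}/(j+1)!$ the equation reads $T\pd_s\hat a+\cL\hat a=0$. In the above coordinates it takes the form $\pd_t\pd_s\hat a=K\hat a$, where $K$ is the sum of a matrix multiple of $\pd_s$ and a second order operator not involving $\pd_s$. So it suffices to solve
\[
\hat a=s\,\mathrm{Id}+\pd_t^{-1}\pd_s^{-1}K\hat a,
\]
with both integrals starting at $0$. Call all the variables $z$, and use the norm $\|\sum c_\alpha z^\alpha\|=\sum|c_\alpha|\rho^\alpha\alpha!/|\alpha|!$. On a monomial of degree $l$, the operators $\pd_i$, $\pd_i^{-1}$ and $z_i$ multiply the norm by at most $l/\rho_i$, $\rho_i/(l+1)$ and $\rho_i$. Taking $\rho_s=\tau^2$ and all other radii equal to $\tau$, we get $\|\pd_t^{-1}\pd_s^{-1}K\|=O(\tau)$. For small $\tau$ there is therefore a convergent solution $\hat a$, and Cauchy's estimates give the claim.

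\smallskip\noindent\emph{Step 3: an amplitude that vanishes on $V$.}
Let formal series in $(\theta,\eta,x,h)$ act on formal series in $(\theta,x,h)$, with $\eta_i$ acting as
\[
e^{-\varphi/h}\,h\pd_{\theta_i}\,e^{\varphi/h}=\pd_{\theta_i}\varphi+h\pd_{\theta_i}
\]
and placed to the right of $\theta$ in each monomial. If we give $h$ degree 2, this operator raises the order of vanishing at the origin, so the action is well defined. Composition is given by $\#$. Modulo $h$, a series $P$ acts as multiplication by $P_0(\theta,\pd_\theta\varphi,x)$. The elements $G_i=\eta_i-\pd_{\theta_i}\varphi$ annihilate $1$.

We apply Proposition~\ref{P.div} twice, with all weights in the interval $(1,2)$. First give the $\eta_i$ the smallest weights. By \eqref{E.phase}, $\ini G_i=\eta_i$. Dividing $P\#b$ by the $G_i$ and applying the result to $1$, we see that $P\cdot b\in\cS(\theta,x)$ whenever $P\in\cS(\theta,\eta,x)$ and $b\in\cS(\theta,x)$.

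Next, let $t$ have the smallest weight, followed by the $y_i$. Now $\ini G_i=y_i$ and $\ini f_1=t^d$. So any $b\in\cS(\theta,x)$ can be written as
\[
b=\sum_iQ_i\#G_i+Q\#f_1+\sum_{l<d}R_l(\theta,\eta,h)\,t^l .
\]
Applying this to $1$ gives $b=f_1\,(Q\cdot1)+\sum_lR_l\cdot t^l$. Hence the space $M$ of $r\times r$ matrices over $\cS(\theta,x)/(f_1,f_2)$ is a finitely generated module over the Noetherian ring $\cS(\theta,\eta)$.

The restriction of $f_1$ to $\gamma_{0,0}$ has a zero of order $d$. As in \eqref{E.chow}, let $c(\theta,\eta)$ be the product of the values of $f_2$ at the $d$ zeros of $f_1$ on $\gamma_{\theta,\eta}$ near the origin. By the Weierstrass and Cayley--Hamilton theorems, $c$ is holomorphic and $c(\theta,\pd_\theta\varphi)\in(f_1,f_2)$. Thus $cM\subset hM$, and Lemma~\ref{L.AR} provides $P=c\#\cdots\#c+hQ\in\cS(\theta,\eta)$ annihilating the class of $a$. The action of $P$ commutes with $T+h\cL$, because that of $\theta_i$ and $\eta_i$ does. Writing $P\cdot a=\sum_jh^jb_j$, we conclude from \eqref{E.transport} that
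\begin{equation}\label{E.b}
Tb_0=0,\qquad Tb_{j+1}+\cL b_j=0,\qquad b_0=c(\theta,\pd_\theta\varphi)^ma_0 .
\end{equation}
Moreover $b_j=f_1b_j'+f_2b_j''$, with $|b_j'|+|b_j''|\leq C^{j+1}j!$ on a fixed polydisc.

\smallskip\noindent\emph{Step 4: the leading term does not vanish outside $Z$.}
We claim that, for each real $p\notin Z$ close to $0$,
\begin{equation}\label{E.good}
c\big(\theta,\pd_\theta\varphi(p,\theta)\big)\neq0\quad\text{for almost every small }\theta .
\end{equation}
For $p$ close to $0$, the inverse $\log_p$ of the complex exponential map is defined on a fixed neighborhood of $0$. Inside that neighborhood, represent the irreducible components of the germ $V$ by irreducible analytic sets $V_i$, all of which contain $0$. The holomorphic function $\Gamma_p(x)=g_p(\log_px,\log_px)$ satisfies $\Gamma_p(0)=\dist(p,0)^2>0$. Hence $V_i\cap\{\Gamma_p=0\}$ has dimension at most $n-3$. Its image under $x\mapsto[\log_px]$ has measure zero in the $(n-2)$-dimensional quadric of null directions at $p$.

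If the left hand side of \eqref{E.good} vanishes, the null geodesic through $p$ with direction $\nabla\varphi(p,\theta)$ meets some $V_i$, so this direction lies in one of these null sets. Since $\theta\mapsto[\nabla\varphi(p,\theta)]$ is a submersion into the quadric, \eqref{E.good} follows.

\smallskip\noindent\emph{Step 5: summation.}
For $l=0,1$ set
\[
U_l(x;\theta,s):=\sum_{j\geq0}b_j(x,\theta)\,\frac{(\varphi(x,\theta)-s)^{j+l}}{(j+l)!}.
\]
If $\delta$ is small, these series converge for $|x|,|\theta|,|s|<\delta$. They solve $\cL U_l=0$ by \eqref{E.b}. They lie in the ideal $(f_1,f_2)$, so $U_l=dU_l=0$ on $Z$. Let $\Omega$ be a small real ball on which $|\varphi|<\delta$, and let $p\in\Omega\setminus Z$. Take $\theta$ as in \eqref{E.good} and $s=\varphi(p,\theta)$. Then the matrix $b_0(p,\theta)$ is invertible, and
\[
U_0(p)=b_0(p,\theta),\qquad U_1(p)=0,\qquad dU_1(p)=d_x\varphi(p,\theta)\otimes b_0(p,\theta).
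\]
The covectors $d_x\varphi(p,\theta)$ so obtained are dense in an open subset of the null cone, so they span $\CC^n$ because $n\geq3$. Therefore the columns of the matrices $U_l$ span the space of 1-jets at $p$.
\end{proof}

\section{Division of analytic symbols: proof of Proposition~\ref{P.div}}\label{S.div}

Proposition~\ref{P.div} is a variant of the division and finiteness theorems for microdifferential operators of M. Sato, T. Kawai and M. Kashiwara \cite{SKK}. We give a direct proof, modeled on H. Grauert's proof of the commutative division theorem \cite{GR}.

For $0<\tau<1$ and $\varepsilon>0$, put $\rho_i=\tau^{w_i}$ and
\[
\|F\|:=\sum_{\alpha,j}|F_{\alpha,j}|\,\frac{\rho^\alpha\varepsilon^j}{(|\alpha|+j)^j},
\]
with $0^0=1$. We have $j!\leq(|\alpha|+j)^j\leq e^{|\alpha|+j}j!$. So every series of finite norm belongs to $\cS(z)$, and every element of $\cS(z)$ has finite norm once $\tau$ and $\varepsilon$ are small.

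Let $G\in\cS(z)$ have initial monomial $z^\beta h^l$, with coefficient $1$, and put $b=|\beta|+l$. Let $\mathfrak m=z^\alpha h^j$ be any monomial, and put $s=|\alpha|+j$. A monomial $z^{\beta'}h^{l'}$ of $G$ and a multi-index $\gamma$ contribute to $\mathfrak m\#G$ a term with coefficient at most
\[
|G_{\beta',l'}|\,|\alpha|^{|\gamma|}\binom{\beta'_\theta}{\gamma}
\]
in absolute value, where $\beta_\theta'$ is the exponent of $\theta$ in $z^{\beta'}$. This term has degree $j+l'+|\gamma|$ in $h$ and total degree $s'=s+|\beta'|+l'-|\gamma|$. Note that $l'\geq l$, $s'\geq s$ and $s'\geq j+l'$. Consequently
\[
\frac{|\alpha|^{|\gamma|}\,(s+b)^{j+l}}{(s')^{j+l'+|\gamma|}}\leq \frac{e^b}{(l')^{l'-l}} .
\]
Set $\delta=\varepsilon/\min_i\rho_i^2$. Summing over all terms except the leading one, we obtain
\begin{equation}\label{E.div}
\frac{\|\mathfrak m\#G-\mathfrak m\ini G\|}{\|\mathfrak m\ini G\|}\leq e^b\bigg(\sum_{\beta',l'}\frac{|G_{\beta',l'}|}{(l')^{l'-l}}\,\rho^{\beta'-\beta}\varepsilon^{l'-l}(1+\delta)^{|\beta'|}-1\bigg).
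\end{equation}
The right hand side does not depend on $\mathfrak m$. It converges when $\tau$ and $\delta$ are small, since $l'!/(l')^{l'-l}\leq(l')^l$. The same computation with $z^\beta h^l$ replaced by $1$ shows that right multiplication by $G$ is bounded for such norms. Thus $\cS(z)$ is a ring.

As $\varepsilon\to0$, the right hand side of \eqref{E.div} tends to $e^b\sum_{\beta'\neq\beta}|G_{\beta',l}|\,\tau^{w\cdot(\beta'-\beta)}$. All the exponents that occur here are positive, so this tends to $0$ with $\tau$. After normalizing the $G_i$, we may therefore choose $\tau$, and then $\varepsilon$, so that $\|F\|<\infty$ and \eqref{E.div} is at most $\frac12$ for each $G_i$.

Define an operator $K$ on monomials as follows. If a monomial is divisible by some $\ini G_i$, write it as $\mathfrak m\ini G_i$ with $i$ minimal and send it to $\mathfrak m\#G_i-\mathfrak m\ini G_i$. Otherwise send it to $0$. Then $\|K\|\leq\frac12$, so $F=(1+K)F'$ for some $F'$ of finite norm. Sorting the monomials of $F'$ by the same rule, write $F'=\sum_iQ_i\ini G_i+R$. Division by a fixed monomial preserves the estimates defining $\cS(z)$, so $Q_i,R\in\cS(z)$. By construction, $F=\sum_iQ_i\#G_i+R$.

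Finally, let $\mathfrak a$ be a nonzero left ideal. By Dickson's lemma there are finitely many $G_i\in\mathfrak a$ such that the initial monomial of every nonzero element of $\mathfrak a$ is divisible by some $\ini G_i$. If we divide $F\in\mathfrak a$ by the $G_i$, the remainder lies in $\mathfrak a$, and so it is zero. Hence the $G_i$ generate $\mathfrak a$. \qed

\section{Prescribing the nodal sets of the components}\label{S.comp}

We turn to Theorem~\ref{T.comp}, with the notation of Section~\ref{S.sep}. Let $I_b$ be the ideal generated by the homogeneous polynomials vanishing on $\Sigma_b$, let $I=\bigcap_bI_b$, and let $V$ be the complexification of $\Sigma$. Since the $\Sigma_b$ are nonsingular and disjoint, the differentials at $q\in\Sigma$ of the elements of $I$ span the complexified conormal space.

Fix an index $a$ and a sign, and use \eqref{E.psi} with $\chi=\chi_a$. By the Killing equation, the 1-form $v\mapsto\langle\cl(v)\chi_a,\chi_b\rangle$ has a skew-symmetric covariant derivative. It is therefore dual to a vector field $x\mapsto K_bx$, with $K_b$ a complex skew-symmetric matrix. So if $Y$ is the restriction of a homogeneous harmonic polynomial $u$, the components of $\psi^\pm$ are the restrictions of $E_bu$, where
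\[
E_b:=(K_bx)\cdot\pd_x+\delta_{ab}\,\kappa^\pm(x\cdot\pd_x).
\]
Put $e_b:=e^{-x\cdot\zeta/h}\,hE_b\,e^{x\cdot\zeta/h}$, an element of $B$ of degree 1, and $\bar e_b:=e_b|_{h=0}$. As $E_b$ acts only on $x$,
\begin{equation}\label{E.comm}
hE_b\big(e^{x\cdot\zeta/h}P\cdot1\big)=e^{x\cdot\zeta/h}\,P\cdot e_b\qquad\text{for all }P\in A .
\end{equation}
To get transversality we need a refinement of Proposition~\ref{P.symbol} in which the symbol vanishes only to first order.

\begin{lemma}\label{L.simple}
Let $q\in\Sigma_a$. For all but finitely many unit vectors $\nu\in N_q\Sigma_a$, the following holds with $\zeta=q+i\nu$. The line through $[q]$ and $[\nu]$ meets $V$ only at $[q]$, and there is a homogeneous $P\in A$ such that $P\cdot e_b\in I_bB$ for all $b$, while $d_x(\sigma(P)\bar e_a)(q,\zeta)$ is a nonzero conormal vector that annihilates $\nu$.
\end{lemma}

\begin{proof}
By $(*)$, the assertion about the line excludes only finitely many $\nu$. We have $\bar e_a(q,\zeta)=i\langle\cl(\nu)\chi_a,\chi_a\rangle\pm1$, and the first term is a real linear form in $\nu$ of norm at most 1. After excluding one more vector, we may assume $\bar e_a(q,\zeta)\neq0$.

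Take generic homogeneous $f,g\in I$ of large degree. Then $f(\zeta)\neq0$, $d_qf(\zeta)\neq0$, the differentials $d_qf$ and $d_qg$ are independent, and $q$ is the only common zero of $f$ and $g$ on $q+\CC\zeta$. Exactly one factor of \eqref{E.chow} vanishes at $(q,\zeta)$, and its differential in $x$ is
\[
d_qg-\frac{d_qg(\zeta)}{d_qf(\zeta)}\,d_qf\neq0 .
\]
So $d_xc(q,\zeta)$ is a nonzero conormal vector. It annihilates $q$ and $\zeta$, hence also $\nu$.

By Lemma~\ref{L.fin}, the $A_f$-module $M=\bigoplus_bB_f/I_bB_f$ is finitely generated. Let $e=(e_b)\in M$, and let $\mathfrak n\subset R_f$ be the maximal ideal of functions vanishing at $(q,\zeta)$. The fiber of $M/hM$ at $\mathfrak n$ is the direct sum over $b$ of the rings of polynomials on the line $q+\CC\zeta$ modulo $I_b$. These rings are zero for $b\neq a$. For $b=a$ we get $\CC$, by evaluation at $q$, since the line is transverse to $\Sigma_a$. Thus $e$ generates the fiber. By Nakayama's lemma there is $S\in A_f$ with
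\[
\sigma(S)(q,\zeta)\neq0,\qquad SM\subset A_fe+hM .
\]
Choose $C\in A_f$ with symbol $c$, so that $Ce=hv$ for some $v\in M$. Lemma~\ref{L.AR}, applied to $S$ and the class of $v$ in $M/A_fe$, gives $(S^m+hQ)v=Q'e$ for some $Q,Q'\in A_f$. The operator $(S^m+hQ)C-hQ'$ then annihilates $e$ and has symbol $\sigma(S)^mc$. Clear its denominators. Since $e$ and $c$ are homogeneous, one of the homogeneous components of the result is the required $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.comp}]
Take $q_0\in\Sigma_a$, and $\nu_0$, $P$ as in the lemma. Let $\mu=\deg P$ and write $P\cdot e_b=\sum_jh^j\beta_{b,j}(x,\zeta)$, so that $\beta_{b,j}(\cdot,\zeta)\in I_b$ and $\beta_{a,0}=\sigma(P)\bar e_a$. Extend $\nu_0$ to a smooth unit normal field $\nu$ on a small neighborhood $U$ of $q_0$ in $\Sigma_a$. Put
\[
\zeta(q)=q+i\nu(q),\qquad \alpha(q)=d_x\beta_{a,0}(q,\zeta(q)).
\]
For $k=\mu+1+l$, let $u_{k,q}$ be the Taylor component of degree $k$ of the harmonic function $e^{x\cdot\zeta}P\cdot1$, evaluated at $\zeta=\zeta(q)$ and $h=1$. As $E_b$ preserves degrees, \eqref{E.comm} gives
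\[
E_bu_{k,q}=\sum_j\beta_{b,j}(x,\zeta(q))\,\frac{(x\cdot\zeta(q))^{l+j}}{(l+j)!}.
\]
This vanishes on $\Sigma_b$, and at points $x\in\Sigma_b$ we have
\begin{equation}\label{E.der}
l!\,d(E_bu_{k,q})=(x\cdot\zeta(q))^l\,\big(d_x\beta_{b,0}(x,\zeta(q))+O(l^{-1})\big).
\end{equation}

For $x\in\Sigma_a$ close to $q$, with normal coordinates $z\in T_q\Sigma_a$,
\[
x\cdot\zeta(q)=1-\tfrac12|z|^2+\tfrac i2\,\mathrm{II}_q(z,z)+O(|z|^3),
\]
where $\mathrm{II}_q$ is the second fundamental form in the direction $\nu(q)$. On the other hand, $|x\cdot\zeta(q_0)|<1$ off the great circle through $q_0$ and $\nu_0$, and this circle meets $\Sigma$ only at $\pm q_0$. So, if $U$ is small, there is $c_0>0$ with
\begin{equation}\label{E.gauss}
|x\cdot\zeta(q)|\leq\exp\big(-c_0\dist(x,\{q,-q\})^2\big)\qquad(q\in U,\ x\in\Sigma).
\end{equation}

Given a continuous function $w$ with compact support in $U$, consider the harmonic polynomial
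\[
u_k=l^{\frac{n-2}2}\,l!\int_Uw(q)\,u_{k,q}\,dq
\]
and the eigenspinor with components $\psi_b=E_bu_k$. Each $\psi_b$ vanishes on $\Sigma_b$. By \eqref{E.der} and \eqref{E.gauss}, $d\psi_b\to0$ uniformly on $\Sigma_b$ for $b\neq a$. For $b=a$, rescale the integral by $l^{-1/2}$ around $x$ and use dominated convergence. Uniformly on $\Sigma_a\cap\{x\cdot q_0\geq0\}$ we obtain
\[
d\psi_a\to w\,\gamma\,\alpha,\qquad
\gamma(x):=\int_{T_x\Sigma_a}e^{-\frac12|z|^2+\frac i2\mathrm{II}_x(z,z)}\,dz\neq0 .
\]
On the rest of $\Sigma_a$, the limit along $(-1)^k=\epsilon$ is determined by $\iota^*\psi_a=\epsilon\psi_a$.

Two nonparallel choices of $\nu_0$ give sections $\alpha$ that form a frame of the complexified conormal bundle near $q_0$. By a partition of unity on $\Sigma_a/\pm1$, the section $\omega_a$ is thus a finite sum of sections of the form $w\gamma\alpha+\epsilon\,\iota^*(w\gamma\alpha)$. Add the corresponding eigenspinors, and then sum over $a$. We get eigenspinors of eigenvalue $\lambda_k^\pm$ such that, for every $a$, $\psi_a=0$ on $\Sigma_a$ and $d\psi_a\to\omega_a$ uniformly on $\Sigma_a$. For large $k$, the differential $d\psi_a$ has rank 2 along $\Sigma_a$.
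\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.smooth}]
We use H. Seifert's approximation argument \cite{SE}. An oriented closed submanifold of codimension 2 is the regular zero set of a section of a complex line bundle, and on $\SS^n$ this bundle is trivial. So $\Sigma_a$ is the regular zero set of a smooth function $F_a:\SS^n\to\CC$, and $\Sigma_a\cup-\Sigma_a$ is that of the even function $F_a(x)F_a(-x)$. Approximate the latter in $C^{m+1}$ by $f_a+ig_a$, where $f_a,g_a$ are real homogeneous polynomials of even degree $d>\frac32(n-2)$.

The pairs of ternary forms of degree $d$ with a common factor of degree $j$, $1\leq j\leq d$, form a set of dimension at most $\binom{j+2}2-1+2\binom{d-j+2}2$. Its codimension is at least $2d$, while the planes in $\CC\PP^n$ form a family of dimension $3(n-2)<2d$. After a generic real perturbation, the variety $\{f_a=g_a=0\}$ therefore meets every plane in a finite set.

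By Thom's isotopy lemma, the zero set of $f_a+ig_a$ in $\SS^n$ is $\Phi(\Sigma_a)\cup-\Phi(\Sigma_a)$, for a diffeomorphism $\Phi$ close to the identity and independent of $a$. Part (a) now follows from Theorem~\ref{T.main}. These sets are nonsingular and satisfy $(*)$. Their two halves are disjoint, so their normal bundles have trivializations of both parities, and (b) follows from Theorem~\ref{T.comp}.
\end{proof}

\section{Concluding remarks: the euclidean case}\label{S.final}

In $\RR^n$, the study of harmonic functions vanishing on a prescribed set of codimension 2 goes back at least to R. Wavre's Problem 151 in the Scottish Book, about the edges of a cube. See \cite{VA}, where that problem is solved and the case of a finite union of affine subspaces is raised. Our construction gives an exact statement for all algebraic sets.

\begin{theorem}\label{T.euc}
Let $Z\subset\RR^n$, $n\geq3$, be a real algebraic set with $\dim Z\leq n-2$, and let $\lambda\in\RR$. Then $Z$ is the zero set of a solution of $D\psi=\lambda\psi$ on $\RR^n$, and the singular set of a real solution of $\Delta u+\lambda^2u=0$ on $\RR^n$.
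\end{theorem}

\begin{proof}
We use the algebras of Section~\ref{S.sep} in $n$ variables. Let $V\subset\CC^n$ be the Zariski closure of $Z$, let $J$ be the square of its ideal, and fix $p\in\RR^n\setminus Z$. The only real point of the cone $\{(x-p)\cdot(x-p)=0\}$ is $p$, so $V$ meets this cone in dimension at most $n-3$. The part of $V$ at infinity also has dimension at most $n-3$. Hence, for a dense set of null vectors $\zeta$, the line $p+\CC\zeta$ misses $V$ and there is a nonconstant $f\in J$ with $f_*(\zeta)\neq0$. Lemma~\ref{L.fin} does not require homogeneity, so the proof of Proposition~\ref{P.symbol} yields $b=P\cdot1\in JB$ with $b(p,\zeta,0)\neq0$.

For small $h>0$, choose $\zeta_h\to\zeta$ with $\zeta_h\cdot\zeta_h=-\lambda^2h^2$. By \eqref{E.helm}, the function
\[
u=b(x,\zeta_h,h)\,e^{(x-p)\cdot\zeta_h/h}
\]
solves $\Delta u+\lambda^2u=0$, and $u=du=0$ on $Z$. As $h\to0$, the vector $(u,h\nabla u)(p)$ tends to $b(p,\zeta,0)\,(1,\zeta)$. These limits span $\CC^{n+1}$, so such solutions realize every 1-jet at $p$. We conclude by Lemma~\ref{L.gen}, exactly as after Proposition~\ref{P.local}.
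\end{proof}

Several questions remain open. The exponent $C_n$ in Theorem~\ref{T.main} comes from a general bound for Gr\"obner bases, and we do not know the true order of growth of $k_0$. We do not know whether hypothesis $(*)$ can be dropped from Theorem~\ref{T.comp}. Finally, Theorem~\ref{T.local} uses analyticity in an essential way, and it does not describe the zero sets that occur for smooth metrics.

\end{document}
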